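\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\inv}{^{-1}}

\title{On spiralling homotopies of loops in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A single two-dimensional Peano continuum in $\R^3$ shows that both of the following questions have a negative answer.
\begin{itemize}
\item Must the finitely generated subgroups of the fundamental group of a subset of $\R^3$ be residually finite, as they are when the subset is open or shape injective?
\item Must a Peano continuum in $\R^3$ with trivial first singular homology be simply connected, as it is when it is a polyhedron?
\end{itemize}
Its fundamental group is perfect, has no nontrivial finite quotient or linear representation, and contains every Baumslag--Solitar group and a large class of other graphs of free groups. Nevertheless the continuum is homotopically Hausdorff. The fundamental group of a second continuum contains every ascending HNN extension of a finitely generated free group.
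\end{abstract}

\maketitle

\section{Introduction}

A loop in a subset of $\R^3$ may be essential although it is nullhomotopic in every neighborhood of the subset. Conner, Meilstrup, Repov\v s, Zastrow and \v Zeljko \cite{CMRZZ} showed that this happens even in Peano continua which are homotopically Hausdorff, so that this separation axiom does not imply shape injectivity. The present paper is about how much group theory such loops can carry.

In $\R^3$, shape injectivity is a strong algebraic restriction. A finitely generated subgroup of the fundamental group of an open subset is the group of a compact $3$-manifold \cite{Sc}. It is therefore residually finite, by \cite{He} and geometrization, and residual finiteness of finitely generated subgroups passes to all shape injective subsets. The standard wild examples suggest that loops invisible to neighborhoods do not disturb this picture. The group of the harmonic archipelago, for instance, is locally free \cite{Ho}. This raises

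\begin{question}\label{q1}
Is every finitely generated subgroup of the fundamental group of a subset of $\R^3$ residually finite? Is this true at least for homotopically Hausdorff Peano continua?
\end{question}

A compact connected polyhedron in $\R^3$ with $H_1=0$ is simply connected, because its regular neighborhood is bounded by spheres. So there is also a homological

\begin{question}\label{q2}
Is a Peano continuum in $\R^3$ simply connected whenever its first singular homology group vanishes?
\end{question}

Both answers are no. Section~\ref{examples} constructs a two-dimensional Peano continuum $A\subset\R^3$ with the following properties.
\begin{itemize}
\item The group $\pi_1(A)$ contains every Baumslag--Solitar group. More generally, it contains the fundamental group of every finite graph of finitely generated free groups with infinite cyclic edge groups, provided no edge group lies in the commutator subgroup of an adjacent vertex group (Theorem~\ref{embed} and Corollary~\ref{bs}).
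\item $H_1(A;\Z)=0$. Moreover $\pi_1(A)$ has no nontrivial homomorphism to a finite group, to a linear group, or to the fundamental group of any shape injective subset of $\R^3$ (Theorem~\ref{perfect}).
\item Small nullhomotopic loops in $A$ bound small nullhomotopies, and $A$ is homotopically Hausdorff (Theorem~\ref{small}).
\end{itemize}
Thus the gap found in \cite{CMRZZ} between the two separation axioms is not only a matter of one natural map having a kernel. It can be read off from the abstract group, and even from a two-generator subgroup. A second continuum $B$ realizes all ascending HNN extensions of finitely generated free groups as subgroups (Theorem~\ref{tori}).

The building block is a \emph{horn}, a tube which starts at a loop $b$ and spirals inside itself as it shrinks onto a loop $a$. An infinite product of loops shows that $a^nb$ is freely homotopic to $a^n$ in the horn, for every $n\ne0$. Two horns fit into the two halves of a genus one Heegaard splitting of $S^3$, with the roles of $a$ and $b$ exchanged. Then $a^nb$ is also freely homotopic to $b$, and so all nonzero powers of $a$ become conjugate. The technical lemmas of Section~\ref{lemmas} show that the conjugating elements satisfy no further relations.

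These results fall short of a description of all groups that embed in fundamental groups of subsets of $\R^3$. In particular $\pi_1(A)$ is torsion-free, so it does not bear on the well-known question about elements of finite order. Also, $A$ is not \emph{strongly} homotopically Hausdorff in the sense of \cite{CMRZZ}, and Questions~\ref{q1} and~\ref{q2} are left open for such spaces.

\subsection{Historical perspective}
Subsets of surfaces are shape injective \cite{FZ}, so three is the lowest ambient dimension in which these phenomena can occur. After \cite{CMRZZ}, Brazas and Fischer \cite{BF} gave further examples of locally well-behaved spaces which are not shape injective. They consider in particular the mapping torus of the shift on the Hawaiian earring, which is the horn used here, so that space is not new. To our knowledge, neither the gluing of two horns nor a subset of $\R^3$ whose fundamental group has a finitely generated subgroup that is not residually finite has appeared before.

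Open subsets of $\R^3$ can have nontrivial perfect fundamental group, as the wild complementary domain of Alexander's horned sphere does. For Peano continua the difficulty is that infinite products of commutators tend to survive in homology. Conner and Corson \cite{CCo} found a Peano continuum with uncountable $\pi_1$ and trivial $H_1$, with no requirement that it embed in $\R^3$. The first homology of Peano continua in $\R^3$ has recently been studied in \cite{CHKP}.

The infinite product in Lemma~\ref{swindle} is the Eilenberg swindle, in the form Mather \cite{Ma} used for groups of homeomorphisms. Recursively nested infinite words, which appear in Theorem~\ref{tori}, go back to Higman \cite{Hi}. Hojka \cite{Ho} used them to embed the countable locally free groups in the group of the harmonic archipelago.

\section{Definitions}\label{defs}

A metric space $X$ has \emph{small nullhomotopies} if for each $x\in X$ and $\varepsilon>0$ there is a $\delta>0$ such that every loop in the $\delta$-ball about $x$ which is nullhomotopic in $X$ is nullhomotopic in the $\varepsilon$-ball. It is \emph{homotopically Hausdorff} if no essential loop can be homotoped, keeping its base point fixed, into every neighborhood of that point. The first property implies the second \cite[Lemma 4.1]{CMRZZ}. A subset of $\R^3$ is \emph{shape injective} if each of its essential loops remains essential in some open neighborhood.

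Let $D=\{z\in\mathbb C:|z-1|\le1\}$ and $C=\partial D$, and parametrize $C$ by $\ell(t)=1-e^{2\pi it}$. The \emph{Hawaiian earring} is $\E=\bigcup_{k\ge0}2^{-k}C$. Write $x_k$ for the class of $2^{-k}\ell$ in $H=\pi_1(\E,0)$.

A \emph{word} is a function from a countable linearly ordered set to the letters $x_k^{\pm1}$, $k\in\Z$, which uses each letter finitely often and whose subscripts are bounded below. Two words are identified if, for every $n$, deleting the letters with subscript greater than $n$ leaves the same element of a free group. Concatenation makes the resulting classes into a group $L$. A word is \emph{reduced} if no nonempty interval in it represents $1$. We use two standard facts \cite{CC,E}: the group $H$ is the subgroup of $L$ given by the words with nonnegative subscripts, and each element is represented by exactly one reduced word, up to order isomorphism.

Let $\sigma$ be the automorphism of $L$ which raises every subscript by one. Put
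\[
G=L\rtimes\langle a\rangle,\qquad awa\inv=\sigma(w),\qquad b=x_0,
\]
and let $\alpha\colon G\to\Z$ be the homomorphism with kernel $L$ and $\alpha(a)=1$. The finite words form a free group on the elements $x_k=a^kba^{-k}$, so $P=\langle a,b\rangle$ is free on $a$ and $b$. Since $L=\bigcup_k\sigma^{-k}H$, the group $G$ is the ascending HNN extension $\langle H,a\mid aha\inv=\sigma(h),\ h\in H\rangle$.

The \emph{horn} is the following subset of the solid torus $D\times C$:
\[
T=\{(2^{-s}z,\ell(-s)) : z\in C,\ s\ge0\}.
\]
The map $q\colon\E\times[0,1]\to T$ given by $q(z,s)=(2^{-s}z,\ell(-s))$ is onto, and its only identifications are $q(z,1)=q(z/2,0)$. So $T$ is the mapping torus of $z\mapsto z/2$ on $\E$, and is a two-dimensional Peano continuum. It meets the boundary torus $C\times C$ in the figure eight
\[
K=(\{0\}\times C)\cup(C\times\{0\}).
\]
Van Kampen's theorem applies to the mapping torus of a based self-map of any path connected space. It gives $\pi_1(T)=G$, with $a$ the class of $t\mapsto(0,\ell(t))$ and $b$ the class of $t\mapsto(\ell(t),0)$. The inclusion $K\subset T$ induces the inclusion $P\subset G$.

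In an HNN extension $\langle P,\ t_i\mid t_ig_it_i\inv=h_i\rangle$, where $g_i,h_i\in P$ are nontrivial, a \emph{pinch} is a product $t_ipt_i\inv$ with $p\in\langle g_i\rangle$ or $t_i\inv pt_i$ with $p\in\langle h_i\rangle$. Every element outside $P$ is a product $p_0t_{i_1}^{\pm1}p_1\cdots t_{i_m}^{\pm1}p_m$ with $m\ge1$ and no pinch. Britton's lemma says that such a product is never trivial \cite[Chapter IV]{LS}.

\begin{lem}\label{swindle}
If $g\in G$ and $\alpha(g)=n\ne0$, then $g=ua^nu\inv$ for some $u\in L$.
\end{lem}

\begin{proof}
Passing to $g\inv$ if necessary, assume $n>0$, and write $g=wa^n$ with $w\in L$. The infinite concatenation
\[
u=w\,\sigma^n(w)\,\sigma^{2n}(w)\cdots
\]
is a word, because any given letter occurs in only finitely many of the factors. It satisfies $u=w\,\sigma^n(u)$. Hence $ua^nu\inv=u\,\sigma^n(u)\inv a^n=wa^n$.
\end{proof}

\section{Examples}\label{examples}

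For the first example, write the $3$-sphere as
\[
S^3=(D\times C)\cup(C\times C\times[0,1])\cup(C\times D),
\]
where the boundaries of the two solid tori are identified with the two ends of the thickened torus in the obvious way. Let $T'\subset C\times D$ be the image of $T$ under the exchange of coordinates, and put
\[
A=T\cup(K\times[0,1])\cup T'.
\]
This is a two-dimensional Peano continuum. It is a proper subset of $S^3$, so we regard it as lying in $\R^3$.

The exchange of coordinates preserves $K$ and interchanges $a$ and $b$. So $G'=\pi_1(T')$ is a copy of $G$ with the roles of $a$ and $b$ reversed. Let $\beta\colon G'\to\Z$ be the counterpart of $\alpha$. On $P$, the maps $\alpha$ and $\beta$ are the exponent sums of $a$ and $b$. The collar $K\times[0,1]$ allows us to apply van Kampen's theorem, which gives
\[
\Gamma:=\pi_1(A)=G*_PG'.
\]
In particular $G$ embeds in $\Gamma$, so $\Gamma$ is uncountable. Since $L$ is residually free, $G$ and $G'$ are torsion-free, and hence so is $\Gamma$.

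\begin{lem}\label{conj}
The elements $b$ and $a^n$, for all $n\neq0$, are conjugate in $\Gamma$. Each of them normally generates $\Gamma$.
\end{lem}

\begin{proof}
By Lemma~\ref{swindle}, $a^nb$ is conjugate to $a^n$ in $G$ and to $b$ in $G'$. For $w\in L$ the element $wa$ is conjugate to $a$, so the normal closure of $a$ contains $G$. Symmetrically, the normal closure of $b$ contains $G'$.
\end{proof}

\begin{thm}\label{perfect}
The continuum $A$ is not simply connected, but $H_1(A;\Z)=0$. Every homomorphism from $\pi_1(A)$ to a group of one of the following kinds is trivial:
\begin{enumerate}
\item a torsion group;
\item $GL_d(\Bbbk)$, for any $d$ and any field $\Bbbk$;
\item the fundamental group of a shape injective subset of $\R^3$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $a$ is conjugate to $a^2$, it dies in the abelianization, which is therefore trivial by Lemma~\ref{conj}. The same lemma shows that a homomorphism which sends $a$ to an element of finite order is trivial. This gives (1).

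For (2), let $\rho$ be a representation. All the matrices $\rho(a)^n$ with $n\ne0$ have the same eigenvalues. So these eigenvalues are roots of unity, and taking $n$ to be a multiple of their orders shows that $\rho(a)$ is unipotent. In positive characteristic $\rho(a)$ then has finite order, and we are done.

In characteristic zero, fix $w\in L$. The entries of $\rho(w)\rho(a)^n$ are polynomials in $n$. By Lemma~\ref{swindle} this matrix is unipotent for all $n\neq0$, hence also for $n=0$. Thus $\rho(G)$ consists of unipotent matrices, and is nilpotent by Kolchin's theorem. But Lemma~\ref{swindle} writes each $w\in L$ as $uau\inv a\inv$ with $u\in L$, so $L$ lies in every term of the lower central series of $G$. Therefore $\rho(b)=1$, and $\rho$ is trivial.

For (3) it is enough to treat homomorphisms to $\pi_1(N)$ with $N\subset\R^3$ open. In the fundamental group of an orientable $3$-manifold, a relation $xy^mx\inv=y^n$ with $m,n\ne0$ and $y$ of infinite order forces $m=\pm n$ \cite{Sh}. As $a$ is conjugate to $a^2$, its image has finite order.
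\end{proof}

\begin{thm}\label{small}
The continuum $A$ has small nullhomotopies, and so is homotopically Hausdorff. Every loop in $A$ is nullhomotopic in every neighborhood of $A$.
\end{thm}

\begin{proof}
The last statement holds because the inclusion into an open neighborhood is trivial on $\pi_1$, by Theorem~\ref{perfect}(3).

Away from the circle $\{0\}\times C\subset T$ and the corresponding circle of $T'$, the space $A$ is locally a polyhedron, hence locally contractible. By symmetry it remains to consider a point $p=(0,\ell(-s_0))\in T$ with $0\le s_0<1$.

Choose an integer $k\ge1$, a small $\eta>0$, and a short open arc $J\subset C$ about $0$. Let $W_0\subset T$ consist of the points $(2^{-s}z,\ell(-s))$, with $z\in C$ and $s\ge0$, for which there is an integer $j$ such that $|s-s_0-j|<\eta$ and either $j\ge k$ or $z\in J$. Put
\[
W=W_0\cup\big((W_0\cap K)\times[0,\eta)\big).
\]
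This is a neighborhood of $p$ in $A$, and it is as small as we like if $k$ is large and $\eta$ and $J$ are small.

Collapse the part of $W$ in the collar, then shrink $J$ to $0$ in the finitely many strips with $j<k$, and finally slide $s$ to $s_0+j$. This deformation retracts $W$ onto the earring $q(2^{-k}\E\times\{s_0\})$. The inclusion of this earring is homotopic, through $q$, to that of $2^{-k}\E\subset\E$, and so is injective on fundamental groups. Hence a loop in $W$ which is nullhomotopic in $A$ is nullhomotopic in $W$.
\end{proof}

The main property of $A$ is the following. Its proof rests on Lemma~\ref{allconj} of the next section.

\begin{thm}\label{embed}
Let $\Lambda$ be the fundamental group of a countable graph of countable free groups with infinite cyclic edge groups. Suppose each vertex group has a homomorphism to $\Z$ which is injective on every incident edge group. Then $\Lambda$ embeds in $\pi_1(A)$.
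\end{thm}

\begin{proof}
Let $F$ be the free product of the vertex groups, and combine the given homomorphisms into $\chi\colon F\to\Z$. For each edge $e$, let $g_e,h_e\in F$ be the images of a generator of the edge group at its two ends. The group
\[
\Lambda_1=\langle F,\ s_e\mid s_eg_es_e\inv=h_e\rangle
\]
arises from the corresponding graph of spaces by identifying the base points of all the vertex spaces. So it is the free product of $\Lambda$ and a free group.

The elements $y_j=b^jab^{-j}$ are freely independent in $P$. If $f_0,f_1,\dots$ is a basis of $F$, then
\[
f_j\longmapsto y_{2j}\,y_{2j+1}^{\chi(f_j)-1}
\]
embeds $F$ in $P$ in such a way that $\alpha$ restricts to $\chi$. Regard $F$ as a subgroup of $P$ by this map, so that $\alpha(g_e)$ and $\alpha(h_e)$ are nonzero. By Britton's lemma, $\Lambda_1$ embeds in
\[
\Lambda_2=\langle P,\ s_e\mid s_eg_es_e\inv=h_e\rangle.
\]
This in turn embeds in its HNN extension $\Lambda_3=\langle\Lambda_2,\ z_e\mid z_ebz_e\inv=g_e\rangle$. Replacing the generator $s_e$ by $z_e'=s_ez_e$ gives
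\[
\Lambda_3=\langle P,\ z_e,\ z'_e\mid z_ebz_e\inv=g_e,\ \ z'_eb(z'_e)\inv=h_e\rangle.
\]
By Lemma~\ref{allconj}, $\Lambda_3$ embeds in $\Gamma$.
\end{proof}

\begin{cor}\label{bs}
The group $\pi_1(A)$ contains the fundamental group of every finite graph of finitely generated free groups with infinite cyclic edge groups, none of which lies in the commutator subgroup of an adjacent vertex group. In particular it contains
\[
BS(m,n)=\langle x,t\mid tx^mt\inv=x^n\rangle
\]
for all nonzero $m$ and $n$. So it has a two-generator, one-relator subgroup which is neither Hopfian nor residually finite.
\end{cor}

\begin{proof}
Given finitely many nonzero vectors in $\Z^d$, some homomorphism to $\Z$ kills none of them, so Theorem~\ref{embed} applies. The group $BS(2,3)$ is not Hopfian \cite{BS}, and finitely generated residually finite groups are Hopfian.
\end{proof}

The second example is a single horn together with the torus around it:
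\[
B=T\cup(C\times C)\subset D\times C\subset\R^3.
\]
It is obtained from $T$ by attaching a $2$-cell along $bab\inv a\inv=x_0x_1\inv$. Thus $\pi_1(B)=G/N$, where $N$ is the normal closure in $L$ of the elements $m_k=x_kx_{k+1}\inv$, $k\in\Z$.

\begin{thm}\label{tori}
For every injective endomorphism $\psi$ of a finitely generated free group $F$, the group
\[
M=\langle F,t\mid t\inv ft=\psi(f),\ f\in F\rangle
\]
embeds in the fundamental group of the Peano continuum $B$.
\end{thm}

\begin{proof}
Let $f_0,\dots,f_{d-1}$ be a basis of $F$, with $d\geq1$, and let $\psi_j$ be the word $\psi(f_j)$. Define finite words, without performing any cancellation, by taking $w_j^{(0)}$ empty and
\[
w_j^{(n+1)}=m_j\,\psi_j\big(\sigma^dw_0^{(n)},\dots,\sigma^dw_{d-1}^{(n)}\big).
\]
By induction, $w_j^{(n+1)}$ is obtained from $w_j^{(n)}$ by inserting letters with subscripts at least $nd$. So the union over $n$ is a word $w_j\in H$. The homomorphism $\theta\colon F\to H$ with $\theta(f_j)=w_j$ satisfies
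\begin{equation}\label{rec}
\theta(f_j)=m_j\cdot\sigma^d\theta\psi(f_j).
\end{equation}
Deleting all letters with subscript at least $d$ sends $w_0,\dots,w_{d-1}$ to
\[
x_0x_1\inv,\ \dots,\ x_{d-2}x_{d-1}\inv,\ x_{d-1},
\]
which is a free basis. Hence $\theta$ is injective.

Let $\delta_n$ be the endomorphism of $L$ which replaces each $x_k$ with $k<n$ by $x_n$. It kills $m_k$ for $k<n$, so any given element of $N$ is killed by $\delta_n$ for all large $n$. We have $\delta_{n+d}\sigma^d=\sigma^d\delta_n$, and $\delta_0$ is the identity on $H$. So \eqref{rec} and induction give
\[
\delta_{nd}\,\theta=\sigma^{nd}\,\theta\,\psi^n\qquad(n\ge0).
\]
The right side is injective. Therefore $\theta(f)\in N$ only when $f=1$.

By \eqref{rec}, the assignments $f\mapsto\theta(f)$ and $t\mapsto a^d$ define a homomorphism $M\to G/N$. Every element of $M$ has the form $t^ift^{-j}$ with $f\in F$. If it lies in the kernel, then applying $\alpha$ gives $i=j$. Then $\theta(f)\in N$, and so $f=1$.
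\end{proof}

In particular $\pi_1(B)$ contains every extension of a finitely generated free group by $\Z$, as well as the nonlinear groups of Dru\c tu and Sapir \cite{DS}.

\section{Technical Lemmas}\label{lemmas}

The first lemma is a test for a word to be reduced. Call a word \emph{elementary} if it is finite, or has the order type $\omega$ of the positive integers, or the order type $\omega^*$ of the negative integers.

\begin{lem}\label{reduced}
Let $W=W_1\cdots W_m$ be a concatenation of nonempty elementary words. Suppose that
\begin{enumerate}
\item no two consecutive letters of $W$ are inverse to each other, and
\item whenever $W_i$ has type $\omega$ and $W_{i+1}$ has type $\omega^*$, the words $W_i$ and $W_{i+1}\inv$ have no nonempty terminal segment in common.
\end{enumerate}
Then $W$ is reduced.
\end{lem}

\begin{proof}
First we check that each $W_i$ is reduced. Its nonempty finite intervals are nontrivial by (1). Let $V$ be an interval of type $\omega$, beginning with $x_k^{\pm1}$. Write $V=V_0V_1$, where $V_0$ is finite and $x_k^{\pm1}$ does not occur in $V_1$. Project to the free group on the letters of $V_0$. There $V_0$ is a reduced word involving $x_k$, while the image of $V_1$ does not involve $x_k$. So $V\ne1$. Intervals of type $\omega^*$ are handled by inversion.

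Now suppose $U=W_1\cdots W_i$ is reduced but $UW_{i+1}$ is not. An interval representing $1$ has the form $ZZ'$, where $Z$ is a nonempty terminal segment of $U$ and $Z'$ is a nonempty initial segment of $W_{i+1}$. Both are reduced, so $Z'$ is the word $Z\inv$, by uniqueness of reduced words. If $W_{i+1}$ has a first letter, this contradicts (1). Otherwise $W_{i+1}$ has type $\omega^*$. Then $Z$ has type $\omega$, hence so does $W_i$, and (2) is contradicted.
\end{proof}

The next lemma says that the conjugators produced by Lemma~\ref{swindle} are as independent as they can be. Call a set $\mathcal R\subset P$ \emph{admissible} if each $r\in\mathcal R$ is cyclically reduced, involves $b$, is not a proper power and has $\alpha(r)\ne0$, and if no member is conjugate in $P$ to another member or to its inverse.

\begin{lem}\label{indep}
If $\mathcal R$ is admissible, there are elements $u_r\in G$ which together with $P$ generate the HNN extension
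\[
\langle P,\ u_r\ (r\in\mathcal R)\mid u_ra^{\alpha(r)}u_r\inv=r\rangle.
\]
\end{lem}

\begin{proof}
Replacing $r$ by $r\inv$ does not change the relation, so assume $\alpha(r)>0$ for all $r\in\mathcal R$. Let $\xi$ be a freely reduced sequence of letters $a^{\pm1},b^{\pm1}$, either finite or infinite to the right. Form $[\xi]$ by replacing each $b^{\pm1}$ with $x_k^{\pm1}$, where $k$ is the exponent sum of $a$ in the part of $\xi$ preceding it, and then deleting every $a^{\pm1}$. No two consecutive letters of $[\xi]$ are inverse to each other. For $p\in P$ we have $p=[p]\,a^{\alpha(p)}$.

Let $pr^\infty$ denote the free reduction of $prrr\cdots$. Since $r$ involves $b$ and $\alpha(r)>0$, the sequence $[pr^\infty]$ is a word of type $\omega$. Put $u_r=[r^\infty]$. This is the element constructed in Lemma~\ref{swindle} for $g=r$, so the relations hold. Also
\begin{equation}\label{move}
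p\,u_r=[pr^\infty]\,a^{\alpha(p)}.
\end{equation}

Let $r,r'\in\mathcal R$. If $pr'^\infty=r^\infty$, then $r$ and $r'$ are cyclic permutations of each other, since neither is a proper power. So $r=r'$, and $p$ lies in the stabilizer $\langle r\rangle$ of $r^\infty$. For the infinite sequences $\xi$ considered here, $[\xi]$ determines $\xi$. Likewise, a terminal segment of $[\xi]$ determines the corresponding terminal segment of $\xi$ and the exponent sum of $a$ in the part before it. This has two consequences.
\begin{enumerate}
\item[(a)] The sequences $[r^\infty]$ and $[pr'^\infty]$ are different unless $r=r'$ and $p\in\langle r\rangle$.
\item[(b)] If $[r^\infty]$ and $\sigma^k[r'^\infty]$ share a nonempty terminal segment, then $r=r'$ and $\alpha(r)$ divides $k$.
\end{enumerate}
To see (b), note that $r^\infty=p\zeta$ and $r'^\infty=p'\zeta$ for a common terminal segment $\zeta$, with $\alpha(p)=\alpha(p')+k$. So $r=r'$ and $p(p')\inv\in\langle r\rangle$.

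Now let $g=p_0u_{r_1}^{e_1}p_1\cdots u_{r_m}^{e_m}p_m$ be a product with $m\ge1$, $e_i=\pm1$, and no pinch. We must show that $g\ne1$ in $G$. Set $e_0=1$ and $e_{m+1}=-1$. Group each $u_r$ with the element of $P$ on its left, and each $u_r\inv$ with the element of $P$ on its right. Then $g=g_0\cdots g_m$, and \eqref{move} gives $g_i=V_i\,a^{\alpha(p_i)}$ with $V_i$ as follows:
\[
\begin{array}{c|c|c|c}
(e_i,e_{i+1})&g_i&V_i&\text{order type}\\ \hline
(1,-1)&p_i&[p_i]&\text{finite}\\
(1,1)&p_iu_{r_{i+1}}&[p_ir_{i+1}^\infty]&\omega\\
(-1,-1)&u_{r_i}\inv p_i&\sigma^{\alpha(p_i)}[p_i\inv r_i^\infty]\inv&\omega^*\\
(-1,1)&u_{r_i}\inv p_iu_{r_{i+1}}&[r_i^\infty]\inv[p_ir_{i+1}^\infty]&\omega^*+\omega
\end{array}
\]
In the last row, (a) and the absence of pinches show that only finitely many letters cancel in the middle. Cancel them. Then no $V_i$ contains consecutive inverse letters. With $h_i=\alpha(p_0\cdots p_{i-1})$ we have
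\[
g=W a^{h_{m+1}},\qquad W=V_0\,\sigma^{h_1}(V_1)\cdots\sigma^{h_m}(V_m).
\]

We apply Lemma~\ref{reduced} to $W$. For $1\le i\le m$, the word $V_{i-1}$ ends in a piece of type $\omega$ if $e_i=1$, and $V_i$ begins with a piece of type $\omega^*$ if $e_i=-1$. So consecutive letters of $W$ always come from the same $V_i$, and condition (1) holds.

A piece of type $\omega$ is followed directly by one of type $\omega^*$ only when some $V_i$ with $0<i<m$ is empty. This means that $(e_i,e_{i+1})=(1,-1)$ and $p_i=a^k$ for some $k$. The first piece then shares a terminal segment with $\sigma^{h_i}[r_i^\infty]$, and the inverse of the second shares one with $\sigma^{h_i+k}[r_{i+1}^\infty]$. If condition (2) failed, (b) would show that $u_{r_i}a^ku_{r_{i+1}}\inv$ is a pinch.

So $W$ is reduced. It is nonempty because $m\ge1$, and therefore $g\ne1$.
\end{proof}

The last lemma uses both horns. It makes any countable family of elements of $P$ with nonzero exponent sum in $a$ conjugate to $b$, with no other relations. Repetitions in the family are allowed.

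\begin{lem}\label{allconj}
Let $(g_i)$ be a countable family of elements of $P$ with $\alpha(g_i)\ne0$. Then $\langle P,\ z_i\mid z_ibz_i\inv=g_i\rangle$ embeds in $\Gamma$.
\end{lem}

\begin{proof}
Put $n_i=\alpha(g_i)$. Choose distinct integers $N_i$, with $N_i$ greater than the length of $g_i$, and let
\[
c_i=a^{N_i+n_i}\,b^2\,a^{-N_i}\,b\inv .
\]
These elements are cyclically reduced and pairwise nonconjugate, with $\alpha(c_i)=n_i$ and $\beta(c_i)=1$. In particular none is a proper power or is conjugate to the inverse of another. So $\{c_i\}$ is admissible, and it is also admissible when the roles of $a$ and $b$ are reversed. Enlarge it to a maximal admissible set $\mathcal R$.

Apply Lemma~\ref{indep} to $\mathcal R$ in $G$ and to $\{c_i\}$ in $G'$. The two resulting subgroups both contain $P$, so in $G*_PG'$ they generate their amalgamated product over $P$. Thus $\Gamma$ contains the HNN extension
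\[
U=\langle P,\ u_r,\ v_i\mid u_ra^{\alpha(r)}u_r\inv=r,\ \ v_ibv_i\inv=c_i\rangle .
\]

By maximality, $g_i=p_ir_i^{k_i}p_i\inv$ with $p_i\in P$ and with $r_i\in\mathcal R$ or $r_i=a$. Here $n_i=k_i\alpha(r_i)$. Also $r_i\ne c_i$, since $c_i$ is longer than $g_i$. Interpret $u_a$ as $1$, and set
\[
z_i=p_i\,u_{r_i}\,u_{c_i}\inv\,v_i .
\]
This expression contains no pinch, and
\[
z_ibz_i\inv=p_iu_{r_i}a^{n_i}u_{r_i}\inv p_i\inv=g_i.
\]

Take a product of elements of $P$ and at least one letter $z_i^{\pm1}$ which has no pinch with respect to the letters $z_i$, and substitute these expressions. A pinch of $U$ can only appear between two consecutive letters $z_i^{\pm1}$ and $z_j^{\pm1}$. Let $p\in P$ be the element separating them.

In $z_ipz_j$ and $z_i\inv pz_j\inv$, the element $p$ stands between a letter $v$ and a letter $u$, so there is no pinch. In $z_ipz_j\inv$ we find $v_ipv_j\inv$. This is a pinch only if $i=j$ and $p\in\langle b\rangle$, which is excluded. It remains to consider
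\[
z_i\inv pz_j=v_i\inv\,u_{c_i}\,\big(u_{r_i}\inv p'u_{r_j}\big)\,u_{c_j}\inv\,v_j,\qquad p'=p_i\inv pp_j .
\]
If the part in parentheses contains a stable letter and is not a pinch, then the whole expression has no pinch. Otherwise $r_i=r_j$ and the part in parentheses equals an element $p''\in P$: either $r_i=a$ and $p''=p'$, or $p'=r_i^l$ and $p''=a^{l\alpha(r_i)}$. Replace it by $p''$. Now $u_{c_i}p''u_{c_j}\inv$ is a pinch only if $i=j$ and $p''\in\langle a^{n_i}\rangle$. In both cases this would give $p'\in\langle r_i^{k_i}\rangle$, that is, $p\in\langle g_i\rangle$, which is again excluded.

After these replacements we have a product in $U$ which still contains stable letters and has no pinch. By Britton's lemma it is nontrivial.
\end{proof}

\end{document}
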